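\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cmax}{C^*_{\max}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Enlargeability and continuity of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed area-enlargeable spin manifold. Hanke and Schick
proved that the index of $M$ in the $K$-theory of $\Cmax\pi_1(M)$ does
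not vanish. We give a short proof. The holonomies of an almost flat
sequence of bundles generate $C^*$-algebras whose inductive limit is
$\Cmax\pi_1(M)$, and an explicit projection lifts the Mishchenko bundle
to these algebras. The theorem then follows because $K_0$ commutes with
inductive limits. The same argument shows that area-enlargeable
manifolds are rationally essential.
\end{abstract}

\section{Introduction}

\subsection{Enlargeability and the Rosenberg index}

Let $M^m$ be a closed spin manifold. Twisting its Dirac operator with
the Mishchenko bundle gives Rosenberg's index \cite{Ro}
\[
  \alpha_{\max}(M)\in K_m(\Cmax\pi_1(M)),
\]
an obstruction to metrics of positive scalar curvature. An older
obstruction, due to Gromov and Lawson \cite{GL}, comes from the
following notion. Throughout, manifolds are connected and of positive
dimension.

\begin{definition}
A closed oriented Riemannian manifold $M^m$ is \emph{area-enlargeable}
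if for every $\epsilon>0$ some finite Riemannian cover $\overline M$ of
$M$ admits a map $f\colon\overline M\to S^m$ of non-zero degree with
$\norm{\Lambda^2T_xf}\le\epsilon$ for all $x$. It is \emph{enlargeable}
if one can achieve $\norm{T_xf}\le\epsilon$ instead.
\end{definition}

The second condition implies the first, and neither depends on the
metric. By approximation, the maps $f$ may be taken to be smooth. The
purpose of this note is a simpler proof of the main theorem of Hanke
and Schick \cite[Theorem 1.2]{HS}.

\begin{thm}\label{main}
If $M^m$ is a closed spin manifold which is enlargeable or
area-enlargeable, then $\alpha_{\max}(M)\in K_m(\Cmax\pi_1(M))$ is
non-zero. In fact, it has infinite order.
\end{thm}

\subsection{Lifting the index}

Put $\pi=\pi_1(M)$ and let $m$ be even. As in \cite{GL,HS},
area-enlargeability provides bundles $E_1,E_2,\ldots$ with curvatures
tending to zero and with non-zero Dirac indices. The difficulty is that
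the holonomy of $E_i$ is not a representation of $\pi$, so it cannot be
applied to $\alpha_{\max}(M)$.

Holonomy is, however, exactly multiplicative on \emph{loops}. We record
for each loop its homotopy class together with its holonomies in
$E_k,E_{k+1},\ldots$, and let $A_k$ be the $C^*$-algebra generated by
these data. Then
\[
   A_1\to A_2\to A_3\to\cdots
   \qquad\text{has inductive limit }\Cmax\pi .
\]
The usual formula for the Mishchenko projection, with loops in place of
their homotopy classes, defines a projection over $A_1$. Its index
$\beta\in K_0(A_1)$ maps both to $\alpha_{\max}(M)$ and to the index of
each $E_i$. If $\alpha_{\max}(M)$ were zero, then $\beta$ would vanish
in some $K_0(A_k)$, and so would the indices of all $E_i$ with $i\ge k$.

\subsection{Flat bundles, almost representations and soft algebras}

The earlier arguments push the index \emph{forward} from the group
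algebra. Hanke and Schick assemble the $E_i$ into a Hilbert module
bundle over a product algebra and show that a quotient of this bundle
is flat. Its holonomy maps $\Cmax\pi$ to the quotient algebra, whose
$K$-theory they compute. The proof closest to the present one is
Hanke's streamlined version \cite[Theorem 3.9]{Ha}, which avoids
smoothing the product bundle but retains these steps. A second approach,
due to Connes, Gromov and Moscovici \cite{CGM} and developed by Dadarlat
\cite{Da} and Kubota \cite{Ku}, applies an almost representation to an
$\ell^1$ or quantitative index and corrects the resulting almost
projections. For length-enlargeable manifolds there is also a proof by
coarse geometry \cite{HKRS}.

Lifting the index makes several of these steps unnecessary. There is no
flat quotient bundle to construct and identify, and no $K$-theory of a
product or quotient algebra to compute. No approximate homomorphisms or
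projections occur. The construction uses a single estimate, the
classical bound for holonomy by curvature times area.

The ingredients have predecessors. Treating the whole sequence $(E_i)$
at once and invoking the universal property of $\Cmax\pi$ are ideas of
\cite{HS}. The $A_k$ are geometric relatives of Exel's soft torus
\cite{Ex}, whose $K$-theory he used to study almost commuting matrices,
and of the soft group algebras in \cite{Fa}; inductive limits of soft
algebras appear, for example, in \cite{ES}. Transition functions with
values in loops go back to Milnor \cite{Mi}. The contribution here is
the lift of the Mishchenko projection to $A_1$ and the resulting proof
by continuity of $K_0$.

\subsection{The fundamental class}

The argument applies to every class in $K_0(M)$. It therefore also
gives the second theorem of \cite{HS}, which needs no spin structure.

\begin{thm}\label{essential}
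Let $M^m$ be closed and enlargeable or area-enlargeable, and let
$\kappa\colon M\to B\pi_1(M)$ classify its universal cover. Then
$\kappa_*[M]\ne0$ in $H_m(B\pi_1(M);\Q)$.
\end{thm}

\section{Lifting the Mishchenko bundle}\label{sec:lift}

Let $M$ be a closed Riemannian manifold with base point $o$. Paths are
smooth and constant near their end points, and loops are based at $o$.
We write $\delta\gamma$ for the path $\gamma$ followed by $\delta$, and
use this product on $\pi=\pi_1(M,o)$.

Let $(E_i)_{i\ge1}$ be an \emph{almost flat sequence}, that is, a
sequence of Hermitian vector bundles on $M$ with metric connections
whose curvatures $R_i$ satisfy
\[
  \norm{R_i}:=\sup_{|X\wedge Y|\le1}\norm{R_i(X,Y)}\longrightarrow0 .
\]
Here $\norm{R_i(X,Y)}$ is the operator norm, and the ranks $d_i$ are
arbitrary. We identify $(E_i)_o$ unitarily with $\C^{d_i}$ and denote
parallel transport in $E_i$ along $\gamma$ by $\tau_i(\gamma)$.

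We add to this list the Mishchenko bundle
\[
  E_0:=\widetilde M\times_\pi\Cmax\pi ,
\]
a flat bundle of right Hilbert $\Cmax\pi$-modules with fibre $\Cmax\pi$
over $o$. Its parallel transport $\tau_0(\gamma)$ along a loop $\gamma$
is left multiplication by the homotopy class $[\gamma]$.

For $k\ge1$ and a loop $\gamma$, consider the unitary
\[
  u_k(\gamma):=\bigl([\gamma],\,\tau_k(\gamma),\,\tau_{k+1}(\gamma),
  \ldots\bigr)\ \in\ \Cmax\pi\times\prod_{i\ge k}\Mat_{d_i}(\C),
\]
where the product is the $C^*$-algebra of bounded sequences. Clearly
$u_k(\delta\gamma)=u_k(\delta)u_k(\gamma)$.

\begin{definition}
Let $A_k$ be the $C^*$-algebra generated by the $u_k(\gamma)$, for all
loops $\gamma$. Let $A_k\to A_{k+1}$ be the map which omits the $k$th
coordinate. We denote the coordinate maps by
\[
  h_0\colon A_k\to\Cmax\pi,\qquad
  h_i\colon A_k\to\Mat_{d_i}(\C)\quad(i\ge k).
\]
\end{definition}

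All these maps are unital $*$-homomorphisms, and the $h_i$ are
compatible with the maps $A_k\to A_{k+1}$.

\begin{thm}\label{lift}
\begin{enumerate}
\item[\rm(a)] The maps $h_0$ induce an isomorphism
  $\varinjlim A_k\cong\Cmax\pi$.
\item[\rm(b)] There is a projection $P\in C(M,\Mat_N(A_1))$, for some
  $N$, such that for every $i\ge0$ the image bundle of $h_i(P)$ is
  isomorphic to $E_i$.
\end{enumerate}
\end{thm}

Both parts rest on the following classical estimate (compare
\cite[Appendix A]{Hu}). For a smooth map $H\colon[0,1]^2\to M$, put
$\area(H)=\iint|\partial_sH\wedge\partial_tH|\,ds\,dt$.

\begin{lem}\label{area}
Let $H$ be a smooth homotopy from the loop $\gamma=H(0,\cdot)$ to the
loop $\gamma'=H(1,\cdot)$, with $H(s,0)=H(s,1)=o$. Then
\[
  \norm{u_k(\gamma)-u_k(\gamma')}\le\area(H)\cdot\sup_{i\ge k}\norm{R_i}.
\]
\end{lem}

\begin{proof}
The first coordinates agree. Fix $i\ge k$ and a unit vector
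$v\in\C^{d_i}$, and let $\xi$ be the section of $H^*E_i$ with
$\xi(s,0)=v$ and $\nabla_t\xi=0$. Then
\[
  \nabla_s\xi(s,0)=0,\qquad
  \nabla_t\nabla_s\xi=R_i(\partial_tH,\partial_sH)\xi .
\]
Since the connection is metric, $|\xi|=1$ and
\[
  \Bigl|\frac{d}{ds}\xi(s,1)\Bigr|=|\nabla_s\xi(s,1)|
  \le\norm{R_i}\int_0^1|\partial_sH\wedge\partial_tH|\,dt .
\]
Integration over $s$ gives
$|\tau_i(\gamma)v-\tau_i(\gamma')v|\le\norm{R_i}\area(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
(a) The limit $A_\infty=\varinjlim A_k$ is generated by the images
$u_\infty(\gamma)$ of the $u_k(\gamma)$, and
$h_0\colon A_\infty\to\Cmax\pi$ sends $u_\infty(\gamma)$ to $[\gamma]$.
Homotopic loops $\gamma,\gamma'$ are smoothly homotopic, so Lemma
\ref{area} gives
\[
  \norm{u_\infty(\gamma)-u_\infty(\gamma')}
  =\lim_{k\to\infty}\norm{u_k(\gamma)-u_k(\gamma')}=0 .
\]
Thus $[\gamma]\mapsto u_\infty(\gamma)$ is a well defined homomorphism
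from $\pi$ to the unitary group of $A_\infty$. By the universal property
of the maximal $C^*$-algebra, it extends to a $*$-homomorphism
$\Cmax\pi\to A_\infty$. This is inverse to $h_0$, because both
compositions fix the generators.

\medskip
(b) Cover $M$ by coordinate balls $U_1,\ldots,U_N$, and choose
continuous real functions $\rho_a$ on $M$ with
$\operatorname{supp}\rho_a\subset U_a$ and $\sum_a\rho_a^2=1$. A smooth
contraction of $U_a$ to $o$ within $M$, stationary near times $0$ and
$1$, gives a smooth family of paths $\sigma_a(x)$ from $o$ to
$x\in U_a$. For $x\in U_a\cap U_b$ we obtain loops
$\gamma_{ab}(x)=\sigma_a(x)^{-1}\sigma_b(x)$. Define
\[
  P(x):=\Bigl(\rho_a(x)\rho_b(x)\,u_1(\gamma_{ab}(x))\Bigr)_{a,b}
  \in\Mat_N(A_1),
\]
where the $(a,b)$ entry is zero for $x\notin U_a\cap U_b$.

To see that $P$ is continuous, let $x,y$ lie in a closed coordinate
ball inside $U_a\cap U_b$. Restricting the family $\gamma_{ab}$ to the
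segment from $x$ to $y$ gives a homotopy of area at most $C|x-y|$, with
$C$ independent of $x$ and $y$. By Lemma \ref{area}, the map
$x\mapsto u_1(\gamma_{ab}(x))$ is locally Lipschitz.

For $i\ge0$, define a bundle map $V_i\colon M\times(E_i)_o^N\to E_i$ by
\[
  V_i(x)(v_1,\ldots,v_N):=\sum_b\rho_b(x)\,\tau_i(\sigma_b(x))\,v_b .
\]
Parallel transport is unitary, and therefore
\[
  V_iV_i^*=\sum_b\rho_b^2=1,\qquad
  V_i^*V_i=\bigl(\rho_a\rho_b\,\tau_i(\sigma_a)^{-1}\tau_i(\sigma_b)
  \bigr)_{a,b}=h_i(P).
\]
Hence $h_i(P)$ is a projection, and $V_i$ maps its image isomorphically
onto $E_i$. Since every coordinate of $P$ is a projection, so is $P$.
\end{proof}

\section{Almost flat bundles and continuity of $K$-theory}

We use two standard facts.

The first is \emph{continuity}: the natural map
$\varinjlim K_0(A_k)\to K_0(\varinjlim A_k)$ is an isomorphism for every
inductive sequence of $C^*$-algebras \cite[Theorem 6.3.2]{RLL}.

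The second is \emph{naturality of the index pairing}
\cite[Section 18]{Bl}. A class $z\in K_0(M)=KK(C(M),\C)$ defines, for
every unital $C^*$-algebra $B$, a homomorphism
\[
  \pair{\,\cdot\,,z}\colon K_0(C(M)\otimes B)\to K_0(B).
\]
If $z$ is given by a Fredholm module $(\mathcal H,F)$ and
$p\in C(M,\Mat_N(B))$ is a projection, then $\pair{[p],z}$ is the index
of $p(F\otimes1)p$ on $p(\mathcal H\otimes B^N)$. Extension of scalars
along a unital $*$-homomorphism $\phi\colon B\to B'$ turns this operator
into the one for $\phi(p)$, so
\begin{equation}\label{natural}
  \phi_*\pair{[p],z}=\pair{[\phi(p)],z}.
\end{equation}
For $B=\Mat_d(\C)$ and $K_0(B)=\Z$, this is the usual pairing of $z$
with the image vector bundle of $p$. If $M$ is spin of even dimension
and $z=[D]$ is the class of the Dirac operator, the pairing is the index
of the twisted operator (see \cite{Sch}). In particular,
\[
  \pair{[E_0],[D]}=\alpha_{\max}(M).
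\]

\begin{thm}\label{index}
Let $(E_i)_{i\ge1}$ be an almost flat sequence on $M$ and let
$z\in K_0(M)$. If $\pair{[E_0],z}=0$ in $K_0(\Cmax\pi)$, then
$\pair{[E_i],z}=0$ for all sufficiently large $i$.
\end{thm}

\begin{proof}
Put $\beta:=\pair{[P],z}\in K_0(A_1)$. By Theorem \ref{lift}(b) and
\eqref{natural},
\[
  (h_i)_*\beta=\pair{[E_i],z}\qquad\text{for all }i\ge0 .
\]
By assumption, $(h_0)_*\beta=0$. Theorem \ref{lift}(a) and continuity
show that $\beta$ maps to zero in $K_0(A_k)$ for some $k$. For $i\ge k$,
the map $h_i$ factors through $A_k$, and hence $(h_i)_*\beta=0$.
\end{proof}

\section{Enlargeability and the index}

It remains to produce the almost flat sequence. The two lemmas of this
section are standard (compare \cite{GL,HS}); we include their proofs.

\begin{lem}\label{circle}
If $M^m$ is area-enlargeable, then so is $M\times S^1$.
\end{lem}

\begin{proof}
Write $S^1=\R/\Z$ and fix a smooth map $c\colon S^m\times S^1\to S^{m+1}$
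of degree one. Given $\epsilon$, choose $f\colon\overline M\to S^m$ as
in the definition, and let $g_l\colon\R/l\Z\to S^1$ be the map
$t\mapsto t/l$. The map $\Lambda^2T(f\times g_l)$ is the orthogonal sum
of $\Lambda^2Tf$ and $Tf\otimes Tg_l$. These have norms at most
$\epsilon$ and $\max\norm{Tf}/l$, respectively. For a large integer $l$,
the map $c\circ(f\times g_l)$ on the finite cover
$\overline M\times\R/l\Z$ therefore multiplies areas by at most
$\epsilon\cdot\max\norm{\Lambda^2Tc}$. Its degree is $\deg f\ne0$.
\end{proof}

\begin{lem}\label{bundles}
If $M^{2n}$ is area-enlargeable, there is an almost flat sequence
$(E_i)_{i\ge1}$ on $M$ with $\ch_j(E_i)=0$ in $H^{2j}(M;\R)$ for $0<j<n$
and $\pair{\ch_n(E_i),[M]}\ne0$.
\end{lem}

\begin{proof}
By Bott periodicity, there is a Hermitian bundle $W\to S^{2n}$ with
$\ch_n(W)\ne0$. Fix a metric connection on it. Given $i$, choose a
finite cover $p\colon\overline M\to M$ and a map
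$f\colon\overline M\to S^{2n}$ of non-zero degree with
$\norm{\Lambda^2Tf}\le1/i$. Let $E_i$ be the direct image of $f^*W$,
with fibres
\[
  (E_i)_x=\bigoplus_{y\in p^{-1}(x)}W_{f(y)} .
\]
Locally, $E_i$ is the orthogonal sum of the restrictions of $f^*W$ to
the sheets, and we give it the sum connection. Then
$\norm{R_i}\le\norm{R^W}/i$, and the Chern--Weil forms satisfy
$\ch_j(E_i)=p_!f^*\ch_j(W)$, where $p_!$ is summation over the sheets.
The map $p_!$ commutes with $d$ and preserves integrals. For $0<j<n$,
the form $\ch_j(W)$ is exact, hence so is $\ch_j(E_i)$. Finally,
\[
  \int_M\ch_n(E_i)=\deg(f)\int_{S^{2n}}\ch_n(W)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For odd $m$, the index satisfies
$\alpha_{\max}(M)\otimes e=\alpha_{\max}(M\times S^1)$, where $e$
generates $K_1(C^*\Z)$; this formula serves as its definition in
\cite{HS}. By Lemma \ref{circle}, we may thus assume that $m=2n$.

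Suppose that $r\cdot\alpha_{\max}(M)=0$ for an integer $r\ne0$. Then
Theorem \ref{index} applies to $z=r[D]$. For the constant sequence of
trivial flat line bundles, it gives $\hat A(M)=\ind(D)=0$. For the
sequence in Lemma \ref{bundles}, it gives $\ind(D_{E_i})=0$ for large
$i$. But by the Atiyah--Singer theorem,
\[
  \ind(D_{E_i})=\pair{\hat{\mathcal A}(TM)\cup\ch(E_i),[M]}
  =d_i\,\hat A(M)+\pair{\ch_n(E_i),[M]}\ne0 ,
\]
a contradiction.
\end{proof}

\section{Essentialness}

We need two further standard facts. The homological Chern character is
a natural isomorphism
$K_0(X)\otimes\Q\cong H_{\mathrm{even}}(X;\Q)$ for CW complexes $X$, and
on $M$ it satisfies $\pair{[E],z}=\pair{\ch(E),\ch(z)}$ \cite{BD}.
Moreover, $\pair{[E_0],z}$ is the image of $\kappa_*z$ under the
assembly map $K_0(B\pi)\to K_0(\Cmax\pi)$.

\begin{proof}[Proof of Theorem \ref{essential}]
The class associated to $M\times S^1$ is $\kappa_*[M]\times[S^1]$, so by
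Lemma \ref{circle} we may assume that $m=2n$. Choose $z\in K_0(M)$ with
$\ch(z)=r[M]$ for some integer $r\ne0$. If $\kappa_*[M]=0$, then
$\kappa_*z$ is torsion. After replacing $z$ by a non-zero multiple, we
have $\kappa_*z=0$ and hence $\pair{[E_0],z}=0$. On the other hand, the
bundles of Lemma \ref{bundles} satisfy
\[
  \pair{[E_i],z}=r\,\pair{\ch_n(E_i),[M]}\ne0
\]
for all $i\ge1$. This contradicts Theorem \ref{index}.
\end{proof}

\section{Concluding remarks}

Complexification sends the real maximal index to $\alpha_{\max}(M)$, so
Theorem \ref{main} shows that the real index has infinite order as well.
The maximal completion is needed at exactly one place, namely for the
inverse map in Theorem \ref{lift}(a). The argument makes no assertion
about the reduced index.

Finiteness of the covers is used only in Lemmas \ref{circle} and
\ref{bundles}. The later extension of Theorem \ref{main} to infinite
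covers \cite{HS2} requires a different construction of almost flat
bundles, which is not treated here.

\end{document}
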